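\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}

\title[Free subalgebras and Ore extensions]{A short proof of the free subalgebra conjecture for Ore extensions of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free algebra, division ring, Ore extension, discrete valuation}
\subjclass[2020]{16K40, 16S10, 16S36, 16S85}

\begin{document}

\begin{abstract}
Let $K$ be a field with an automorphism $\sigma$ or a derivation $\delta$. We give a short proof of the theorem of Bell and Rogalski that the division rings $K(x;\sigma)$ and $K(x;\delta)$ contain a free algebra on two generators unless they are locally PI. The proof needs no hypothesis on the cardinality or the characteristic of the base field. It follows that, over any field, the quotient division ring of an iterated Ore extension of an affine PI domain is PI or contains a free algebra on two generators.
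\end{abstract}

\maketitle

\section{Introduction}

An algebra of very small growth can have a quotient division ring that contains a free algebra. The first example, the Weyl algebra in characteristic $0$, is due to Makar-Limanov \cite{ML}. In this paper a \emph{free subalgebra} always has two free generators. There is no need to name its field of coefficients, by a lemma of Makar-Limanov and Malcolmson \cite[Lemma 1]{MM}: \emph{two elements of a division ring that generate a free algebra over the prime field do so over every central subfield.}

An algebra is \emph{locally PI} if each of its finitely generated subalgebras satisfies a polynomial identity. Such an algebra has no free subalgebra. The \emph{free subalgebra conjecture} of Makar-Limanov \cite{ML83} and Stafford asserts the converse for division rings. A recent preprint \cite{OAI} announces a counterexample to the Kurosh problem for division rings, which would refute the conjecture in general. Our subject is the case of Ore extensions.

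After work of Lorenz \cite{Lor} and of Shirvani and Gon\c{c}alves \cite{SG}, Bell and Rogalski \cite{BR} proved the conjecture for $K(x;\delta)$, where $K$ is a field. They proved it for $K(x;\sigma)$ over an uncountable base field, and over a countable one under extra hypotheses, such as that $\sigma$ comes from a regular automorphism of a variety. They later gave a shorter argument for uncountable fields of characteristic $0$, by adjoining a central indeterminate and specializing it \cite[Section 2]{BR2}. Bell and Gon\c{c}alves \cite{BG} treated all fields of characteristic $0$, using $p$-adic dynamics and a theorem of Amerik that rests on work of Hrushovski.

We give one argument for $K(x;\sigma)$ that covers all of these cases.

\begin{thm}\label{thm:sigma}
Let $k\subseteq K$ be arbitrary fields. For a $k$-automorphism $\sigma$ of $K$, these three conditions are equivalent:
\begin{enumerate}[\rm (i)]
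\item $K(x;\sigma)$ has a free $k$-subalgebra;
\item $K(x;\sigma)$ is not locally PI;
\item some $\sigma$-orbit in $K$ is infinite.
\end{enumerate}
\end{thm}

This contains both parts of \cite[Theorem 1.1]{BR}. It also settles the remaining cases over countable fields of positive characteristic, which we have not found in the literature. For completeness we also prove the other two main results of \cite{BR}, the second without its uncountability hypothesis.

\begin{thm}\label{thm:delta}
Let $k\subseteq K$ be arbitrary fields and $\delta$ a $k$-derivation of $K$. Then exactly one of the following holds: $K(x;\delta)$ is locally PI, or it has a free $k$-subalgebra.
\end{thm}

\begin{thm}\label{thm:iterated}
Let $A$ be an affine PI domain over any field $k$, and let
$B=A[x_1;\sigma_1,\delta_1]\cdots[x_n;\sigma_n,\delta_n]$,
where each $\sigma_i$ is a $k$-automorphism and each $\delta_i$ is a $k$-linear $\sigma_i$-derivation. Then the quotient division ring $Q(B)$ is PI or has a free subalgebra.
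\end{thm}

As in \cite{BR}, the main task is to find a prime divisor with infinite orbit under a birational map, and the difficulty is that iterates of the map may contract divisors. Our new step is Proposition~\ref{prop:fg}. We work over the prime field, and observe that the residue field of a divisor does not change along its orbit. If a polynomial $f$ has no root in the residue fields of the finitely many exceptional divisors, then the zeros of $f(a)$ are never contracted, for any nonconstant function $a$. One auxiliary function then shows that these zeros cannot all be periodic unless $a$ is.

The other steps are streamlined forms of known arguments, credited where they occur. Apart from the lemma of \cite{MM}, the proof of Theorem~\ref{thm:sigma} uses only textbook facts about divisors on a normal projective variety. It does not use Makar-Limanov's theorem on the Weyl algebra, finite generation of unit groups, or the reduction to totally transcendental extensions, all of which are needed in \cite{BR}. Nor does it use specialization or arithmetic dynamics.

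\section{Criteria for a free subalgebra}

We handle automorphisms and derivations together.

\begin{notn}\label{notn}
Let $K$ be a field and $P$ its prime field.
\begin{enumerate}
\item Given an automorphism $\sigma$ of $K$, put $R=K[x;\sigma]$, $z=x-1$ and $\partial=\sigma-1$.
\item Given a derivation $\delta$ of $K$, put $R=K[x;\delta]$, $z=x$, $\partial=\delta$ and $\sigma=1$.
\end{enumerate}
In both cases $zc=\sigma(c)z+\partial(c)$ for $c\in K$. Put $D=Q(R)$ and $E=\ker\partial$. Then $E$ is a central subfield of $D$, and $\partial$ is $E$-linear.
\end{notn}

The following criterion comes from Makar-Limanov's method. It is proved for the pair $1,b$ in \cite[Theorem 2.2]{BR}, and for general pairs by Ferreira, Fornaroli and Gon\c{c}alves \cite[Theorem 2.2]{FFG}. We use the same minimal relation argument, shortened by working modulo $Rz$. For the analogous statement about iterated integrals, see \cite{DDMS}.

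\begin{thm}\label{thm:crit}
If $b_1,b_2\in K$ are linearly independent over $E$ modulo $\partial(K)$, then $z^{-1}b_1$ and $z^{-1}b_2$ generate a free subalgebra of $D$.
\end{thm}

\begin{proof}
For a word $w=i_1\cdots i_r$ in the letters $1,2$, let $e_w$ be the class of $z^{-1}b_{i_1}\cdots z^{-1}b_{i_r}$ in the left $R$-module $D/Rz$. Thus $e_\emptyset$ is the class of $1$, and
\[
e_\emptyset\neq0,\qquad ze_\emptyset=0,\qquad ze_{iw}=b_ie_w .
\]
It suffices to show that the $e_w$ are linearly independent over $K$.

Order the words by length, and lexicographically within each length. Suppose that $\sum c_we_w=0$ is a nontrivial relation whose largest word $u$ is as small as possible. Then $u\ne\emptyset$, and we may assume $c_u=1$. Multiplying by $z$ gives
\[
\sum_w\bigl(\partial(c_w)+\sigma(c_{1w})b_1+\sigma(c_{2w})b_2\bigr)e_w=0 .
\]
Since $\partial(1)=0$, only words smaller than $u$ occur here, so every coefficient vanishes. For $w$ of the same length as $u$, this says that $c_w\in E$. Now write $u=iu'$. The coefficient of $e_{u'}$ gives
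\[
c_{1u'}b_1+c_{2u'}b_2=-\partial(c_{u'}),
\]
where $c_{1u'},c_{2u'}\in E$ and one of them is $1$. This contradicts the hypothesis.
\end{proof}

For an automorphism, a suitable valuation supplies $b_1$ and $b_2$. The next proof is that of \cite[Lemma 2.4]{BR}, applied to $b,b^2$ in place of $1,b$. Powers are used similarly in \cite[Section 5]{FFG}. The change removes the need for an extra hypothesis in positive characteristic.

\begin{lem}\label{lem:val}
Let $\sigma$ be an automorphism of $K$ and $v$ a nontrivial discrete valuation of $K$. Suppose that the set
\[
S(c)=\{n\in\mathbb Z: v(\sigma^n c)<0\}
\]
is finite for every $c\in K$. Then $K(x;\sigma)$ has a free subalgebra.
\end{lem}

\begin{proof}
For $e\in E^\times$ the sets $S(e)$ and $S(e^{-1})$ are finite and invariant under translation, hence empty. So $v(e)=0$. Choose $b\in K$ such that $S(b)$ is nonempty and has the least possible diameter. If $c=\alpha b+\beta b^2$ with $\alpha,\beta\in E$ not both zero, then $S(c)=S(b)$.

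Suppose that $c=\sigma(u)-u$. Then $S(u)$ is nonempty. If $m$ and $M$ are its least and greatest elements, the formula $\sigma^nc=\sigma^{n+1}u-\sigma^nu$ shows that $m-1$ and $M$ lie in $S(c)$. So $S(u)$ has smaller diameter than $S(b)$, a contradiction. Theorem~\ref{thm:crit} therefore applies to $b$ and $b^2$.
\end{proof}

For the locally PI alternative we use the regular representation.

\begin{lem}\label{lem:PI}
\begin{enumerate}
\item If $S\subseteq T$ are Ore domains and $T$ is a free right $S$-module of finite rank $m$, then $Q(T)$ embeds in $M_m(Q(S))$.
\item In Notation~\ref{notn}, suppose that every element of $K$ lies in a $\partial$-stable subfield of finite degree over $E$. Then $D$ is locally PI.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $T$ act on the left on the $m$-dimensional right $Q(S)$-space $T\otimes_SQ(S)$. Every vector has the form $t\otimes s^{-1}$, so nonzero elements of $T$ act injectively, hence invertibly. The action therefore extends to $Q(T)$.

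(2) Such subfields are closed under finite composita. So any finite subset of $D$ lies in $Q(T)$, where $T\subseteq R$ is the Ore extension of one such subfield. By (1), with $S=E[x]$, the ring $Q(T)$ embeds in a matrix ring over the field $E(x)$, and so is PI.
\end{proof}

\section{The automorphism case}

We consider the field generated over the prime field $P$ by one orbit. If it is not finitely generated, a free subalgebra can be written down at once. The argument is a variant of \cite[Proposition 3.2]{BR}, which is credited there to the referee.

\begin{prop}\label{prop:inf}
Let $a\in K$ and $a_n=\sigma^n(a)$. If the field $P(a_n:n\in\mathbb Z)$ is not finitely generated, then $K(x;\sigma)$ has a free subalgebra.
\end{prop}

\begin{proof}
Replacing $(x,\sigma)$ by $(x^{-1},\sigma^{-1})$ if necessary, we may assume that $P(a_n:n\geq0)$ is not finitely generated. Then $a_n\notin P(a_0,\dots,a_{n-1})$ for every $n\geq 0$, since otherwise $\sigma$ would map this field into itself. By induction on $n$, the $2^n$ products $a_0^{\epsilon_0}\cdots a_{n-1}^{\epsilon_{n-1}}$ with $\epsilon_i\in\{0,1\}$ are linearly independent over $P$. The words of length $n$ in $x$ and $ax$ are exactly these products times $x^n$. Hence $x$ and $ax$ generate a free subalgebra.
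\end{proof}

Now suppose that $K$ is finitely generated over $P$. Choose a normal projective variety $X$ over $P$ with function field $K$, by normalizing any projective model. Let $V$ be the set of valuations of $K$ given by the prime divisors of $X$. Write $\kappa(v)$ for the residue field of $v$, and $v\sigma$ for $v\circ\sigma$. We need four standard facts.
\begin{enumerate}[(a)]
\item For $c\in K^\times$, we have $v(c)=0$ for all but finitely many $v\in V$ \cite[II.6.1]{Ha}.
\item An element of $K^\times$ with no pole in $V$ is a global regular function, and so is algebraic over $P$ \cite[II.6.3A, II.5.19]{Ha}. It then has no zero in $V$ either.
\item For all but finitely many $v\in V$, both $v\sigma$ and $v\sigma^{-1}$ belong to $V$. This is because $\sigma$ is induced by an isomorphism between two dense open subsets of $X$. Call the remaining $v\in V$ \emph{exceptional}.
\item For $v\in V$ the field $\kappa(v)$ is finitely generated over $P$, so the algebraic closure of $P$ in $\kappa(v)$ has finite degree over $P$.
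\end{enumerate}

Prime divisors are also the source of valuations in \cite[Proposition 3.3]{BR}, where the periodic ones are handled with unit groups, following \cite{BRS}. The function $g$ below replaces that argument. Auxiliary functions of this kind are familiar from the theory of meromorphic functions that share values, which goes back to \cite{Nev}.

\begin{prop}\label{prop:fg}
Suppose that $K$ is finitely generated over $P$ and that $a\in K$ has an infinite $\sigma$-orbit. Then there is $v\in V$ such that the valuations $v\sigma^n$, $n\in\mathbb Z$, are distinct and all belong to $V$.
\end{prop}

\begin{proof}
The prime field has irreducible polynomials of every degree, and they are separable. By (c) and (d), we can choose an irreducible $f\in P[t]$ of degree $d\geq3$ with no root in $\kappa(v)$ for any exceptional $v$. Put
\[
W=\{v\in V: f\text{ has a root in }\kappa(v)\}.
\]
No member of $W$ is exceptional, and $\kappa(v\sigma^{\pm1})\cong\kappa(v)$. Hence $v\mapsto v\sigma$ is a permutation of $W$. We assume that all of its orbits are finite and derive a contradiction.

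If $v\in V$ and $v(f(c))>0$, then $v(c)\geq0$ and the residue of $c$ is a root of $f$, so $v\in W$. The element $a$ is transcendental over $P$, since its orbit is infinite. Thus
\[
Z=\{v\in V: v(f(a))>0\}
\]
is a finite subset of $W$. Choose $\tau=\sigma^N$, with $N\geq1$, such that $v\tau=v$ for all $v\in Z$. For such $v$, the automorphism of $\kappa(v)$ induced by $\tau$ permutes the roots of $f$. After replacing $\tau$ by a power, we may assume that it fixes these roots for every $v\in Z$.

Put $b=\tau(a)$, so that $b\ne a$. The zeros of $f(b)$ in $V$ also form the set $Z$. Indeed, they lie in $W$, we have $v(f(b))=(v\tau)(f(a))$, and $v\mapsto v\tau$ is a permutation of $W$ fixing $Z$ pointwise. Consider
\[
g=\frac{(a-b)^2}{f(a)f(b)}\in K^\times .
\]

Let $v\in Z$. Then $f(a)$ and $f(b)$ have the same valuation $m$, and $a$ and $b$ have the same residue $\zeta$. The quotient $(f(a)-f(b))/(a-b)$ is a polynomial in $a$ and $b$ with residue $f'(\zeta)\neq0$. Hence $v(a-b)=v(f(a)-f(b))\geq m$, and so $v(g)\geq0$.

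Let $v\in V\setminus Z$, and put $m=\min\{0,v(a),v(b)\}$. Both $v(f(a))$ and $v(f(b))$ are at most $0$, and one of them equals $dm$. Hence $v(g)\geq(2-d)m\geq0$, and $v(g)>0$ if $v(a)<0$.

Thus $g$ has no poles, and it vanishes at every pole of $a$. By (b), the transcendental element $a$ has a pole. So $g$ has a zero but no pole, which contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
A free algebra is not PI, so (i) implies (ii). A finite orbit generates a $\sigma$-stable finite extension of the fixed field $E$, so (ii) implies (iii) by Lemma~\ref{lem:PI}(2).

Let $a$ have an infinite orbit. By the lemma of \cite{MM} it is enough to find a free subalgebra over $P$, so we may replace $K$ by $P(\sigma^na:n\in\mathbb Z)$. If this field is not finitely generated, apply Proposition~\ref{prop:inf}. If it is, then by (a) the valuation given by Proposition~\ref{prop:fg} satisfies the hypothesis of Lemma~\ref{lem:val}. In both cases (i) follows.
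\end{proof}

\section{The derivation case}

Here Theorem~\ref{thm:crit} applies directly. In characteristic $0$ it yields Makar-Limanov's theorem, as observed in \cite[Remark 2.3]{FFG}. In characteristic $p$ we follow the computation in \cite[Theorem 4.1]{BR}.

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
The two alternatives exclude each other. We assume that $K(x;\delta)$ is not locally PI and find a free subalgebra.

Suppose that the characteristic is $0$. Since $\delta\neq0$, there is $a$ with $\delta(a)\ne0$. Replacing $x$ by $\delta(a)^{-1}x$ and $\delta$ by $\delta(a)^{-1}\delta$, we may assume $\delta(a)=1$. Then $L=\mathbb Q(a)$ is a rational function field on which $\delta$ acts as $d/da$. Derivatives have zero residues, so $1/a$ and $1/(a-1)$ are linearly independent over $\mathbb Q$ modulo $\delta(L)$. Theorem~\ref{thm:crit} gives a free subalgebra of $L(x;\delta)$.

Suppose that the characteristic is $p>0$, so that $K^p\subseteq E$. For $a\in K$ put $a_n=\delta^n(a)$ and $F_n=E(a_0,\dots,a_{n-1})$, with $F_0=E$. Then $[F_{n+1}:F_n]\in\{1,p\}$ and $\delta(F_n)\subseteq F_{n+1}$. If $F_n=F_{n+1}$, then $F_n$ is a $\delta$-stable finite extension of $E$ containing $a$. By Lemma~\ref{lem:PI}(2), we can therefore choose $a$ so that $F_n\neq F_{n+1}$ for all $n$.

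Let $L=\bigcup F_n$. Any $u\in L\setminus E$ lies in $F_{n+1}\setminus F_n$ for some $n\geq0$, so $u=h(a_n)$ with $h\in F_n[t]$ and $0<\deg h<p$. Then
\[
\delta(u)\in h'(a_n)\,a_{n+1}+F_{n+1},\qquad h'(a_n)\in F_{n+1}^\times,
\]
and hence $\delta(u)\notin F_{n+1}$. It follows that $\delta(L)\cap F_1=0$. So $1$ and $a$ are linearly independent over $E$ modulo $\delta(L)$, and Theorem~\ref{thm:crit} again gives a free subalgebra of $L(x;\delta)$.
\end{proof}

\section{Summary theorems}

We pass from fields to PI domains by the reduction in \cite[Section 5]{BR}. We use two standard facts from \cite[Chapter 13]{MR}. A PI domain is an Ore domain whose quotient division ring is finite-dimensional over its center, and matrix rings over PI algebras are PI.

\begin{thm}\label{thm:PI}
Let $A$ be a PI domain over a field $k$, with a $k$-automorphism $\sigma$ and a $k$-linear $\sigma$-derivation $\delta$. Then $Q(A[x;\sigma,\delta])$ is locally PI or has a free subalgebra.
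\end{thm}

\begin{proof}
The division ring in question is $\Delta(x;\sigma,\delta)$, where $\Delta=Q(A)$ has finite dimension $m$ over its center $K$. If $\sigma(c)\neq c$ for some $c\in K$, then
\[
x'=xc-cx=(\sigma(c)-c)x+\delta(c)
\]
satisfies $x'u=\sigma(u)x'$ for all $u\in\Delta$. Otherwise, by the Skolem--Noether theorem, there is $e\in\Delta^\times$ with $\sigma(u)=e^{-1}ue$ for all $u$. Then $x'=ex$ satisfies $x'u=ux'+e\delta(u)$. After a change of variable we may thus assume that $\delta=0$ or $\sigma=1$.

Now $K$ is stable under $\sigma$ and $\delta$. By Lemma~\ref{lem:PI}(1), $\Delta(x;\sigma,\delta)$ embeds in $M_m(D)$, where $D=K(x;\sigma,\delta)$. If $D$ is locally PI, then so is $\Delta(x;\sigma,\delta)$. If not, then $D$ has a free subalgebra by Theorem~\ref{thm:sigma} or~\ref{thm:delta}, and hence so does $\Delta(x;\sigma,\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iterated}]
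Every ring in the tower from $A$ to $B$ is an affine Ore domain. If $B$ is PI, then so is $Q(B)$. Otherwise let $C$ be the first ring in the tower that is not PI. Since $C$ is affine, $Q(C)$ is not locally PI. Since $C$ is an Ore extension of a PI domain, Theorem~\ref{thm:PI} gives a free subalgebra of $Q(C)\subseteq Q(B)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} J. P. Bell and J. Z. Gon\c{c}alves, Free algebras and free groups in Ore extensions and free group algebras in division rings. \emph{J. Algebra} \textbf{455} (2016), 235--250; arXiv:1507.08811.

\bibitem{BR} J. P. Bell and D. Rogalski, Free subalgebras of quotient rings of Ore extensions. \emph{Algebra Number Theory} \textbf{6} (2012), 1349--1367; arXiv:1101.5829.

\bibitem{BR2} J. P. Bell and D. Rogalski, Free subalgebras of division algebras over uncountable fields. \emph{Math. Z.} \textbf{277} (2014), 591--609; arXiv:1112.0041.

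\bibitem{BRS} J. P. Bell, D. Rogalski and S. Sierra, The Dixmier--Moeglin equivalence for twisted homogeneous coordinate rings. \emph{Israel J. Math.} \textbf{180} (2010), 461--507.

\bibitem{DDMS} M. Deneufch\^atel, G. H. E. Duchamp, V. Hoang Ngoc Minh and A. I. Solomon, Independence of hyperlogarithms over function fields via algebraic combinatorics. arXiv:1101.4497.

\bibitem{FFG} V. O. Ferreira, \'E. Z. Fornaroli and J. Z. Gon\c{c}alves, Free algebras in division rings with an involution. arXiv:1605.04863.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}. Graduate Texts in Mathematics 52, Springer, New York, 1977.

\bibitem{Lor} M. Lorenz, On free subalgebras of certain division algebras. \emph{Proc. Amer. Math. Soc.} \textbf{98} (1986), 401--405.

\bibitem{ML} L. Makar-Limanov, The skew field of fractions of the Weyl algebra contains a free noncommutative subalgebra. \emph{Comm. Algebra} \textbf{11} (1983), 2003--2006.

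\bibitem{ML83} L. Makar-Limanov, On free subobjects of skew fields. In \emph{Methods in ring theory (Antwerp, 1983)}, Reidel, Dordrecht, 1984, 281--285.

\bibitem{MM} L. Makar-Limanov and P. Malcolmson, Free subalgebras of enveloping fields. \emph{Proc. Amer. Math. Soc.} \textbf{111} (1991), 315--322.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}. Wiley, Chichester, 1987.

\bibitem{Nev} R. Nevanlinna, Einige Eindeutigkeitss\"atze in der Theorie der meromorphen Funktionen. \emph{Acta Math.} \textbf{48} (1926), 367--391.

\bibitem{OAI} OpenAI, A counterexample to Kurosh's division-ring problem. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{SG} M. Shirvani and J. Z. Gon\c{c}alves, Large free algebras in the ring of fractions of skew polynomial rings. \emph{J. London Math. Soc.} (2) \textbf{60} (1999), 481--489.

\end{thebibliography}
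\end{document}
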